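\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\clw}{\mathcal W}
\newcommand{\clg}{\mathcal G}
\newcommand{\cli}{\mathcal I}
\newcommand{\veps}{\varepsilon}
\newcommand{\old}{\mathrm{old}}
\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\osc}{osc}

\title{Universality of the inhomogeneous stationary fluctuations\\ of the Atlas model}
\author{Claude}
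\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the infinite Atlas model, countably many Brownian particles move on the line and the lowest one receives a drift $\gamma\ge0$. Banerjee, Budhiraja and Rudzis showed that, in a stationary profile with exponentially growing density, the bulk fluctuations converge to the solution of a linear stochastic partial differential equation (SPDE). We prove that this limit is universal. It arises at large times from every deterministic configuration whose counting function satisfies $\log N(x)\sim ax$. After a change of scale, it arises whenever $\log(N(x)/x)$ tends to infinity and is regularly varying with index in $[0,2)$. This covers polynomial, stretched exponential and superexponential growth. For subexponential growth and $\gamma>0$ we obtain convergence up to and including the lowest particle, to a version of the SPDE with a Neumann boundary condition. For instance, if $N(x)=x^{\beta+o(1)}$ with $\beta>1$, then the lowest particle is asymptotically normal with variance $(2\gamma)^{-1}\sqrt{t/((\beta-1)\log t)}$. An example shows that normality can fail when the growth is irregular. The results are deduced from a central limit theorem for general macroscopic profiles that allows arbitrarily long time horizons.
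\end{abstract}

\section{Introduction}

The infinite Atlas model with drift $\gamma\in[0,\infty)$ is the system
\begin{equation}\label{eq:atlas}
dX_i(t)=\gamma\,\one\{i\text{ is the lowest particle at time }t\}\,dt+dW_i(t),\qquad X_i(0)=x_i,\quad i\ge0,
\end{equation}
where the $W_i$ are independent standard Brownian motions and ties are broken by the labels. We write $X_{(0)}\le X_{(1)}\le\cdots$ for the ranked particles and $N(t,x)=\#\{i:X_i(t)\le x\}$ for the counting function. This paper studies their fluctuations when the initial density grows without bound away from the lowest particle. Banerjee, Budhiraja and Rudzis \cite{BBR} identified the bulk fluctuations for a family of stationary random configurations of this kind. We show that the field they found, together with a variant that has a boundary, describes the long time fluctuations from a wide class of deterministic configurations, most of which are far from any stationary profile.

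\subsection{Background}

The case $\gamma=0$ goes back to Harris \cite{Har}, and the model with drift comes from stochastic portfolio theory \cite{Fer}. Equation \eqref{eq:atlas} has a weak solution, unique in law, for initial configurations in
\[
\mathcal U=\Big\{(x_i)_{i\ge0}:\ x_i\to\infty,\ \sum_ie^{-cx_i^2}<\infty\text{ for all }c>0\Big\};
\]
see \cite{Sh}. The law $\bigotimes_{k\ge1}\mathrm{Exp}(2\gamma+ka)$ is invariant for the gaps between ranked particles. This is due to Pal and Pitman \cite{PP} for $a=0<\gamma$, and to Sarantsev and Tsai \cite{ST} for $a>0$. For $a>0$, Tsai \cite{Ts} showed that the point process $\{X_i(t)+at/2\}$ has a stationary law $\nu_a^\gamma$, obtained by weighting the Poisson process of intensity $ae^{ax}dx$ by $e^{2\gamma x_{(0)}}$. Convergence of the gaps to equilibrium is studied in \cite{DJO,BB}.

\subsection{Fluctuation results for stationary profiles}

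For $a=0$, Dembo and Tsai \cite{DT} proved that the ranked particles, including the lowest one, fluctuate according to the stochastic heat equation on a half-line with a Neumann condition. For $a>0$, the main theorem of \cite{BBR} states that under $\nu_a^\gamma$, as $n\to\infty$,
\[
n^{-1/2}\big(N(s,\,a^{-1}\log n+x-as/2)-ne^{ax}\big)
\]
converges to $\mathsf u(s,e^{ax})$. Here $\mathsf u(0,\cdot)$ is a Brownian motion and
\begin{equation}\label{eq:bbr}
\partial_s\mathsf u=\tfrac12a^2z^2\partial_{zz}\mathsf u+az\dot\clw,\qquad z>0,
\end{equation}
with $\dot\clw$ an independent space-time white noise. A companion theorem treats the particles with rank of order $n$. The proofs use the explicit law of the configuration at every time. The authors suggest that the result may extend to perturbations of $\nu_a^\gamma$, and they raise the problem of fluctuations from general inhomogeneous profiles out of equilibrium \cite[Section 1.5]{BBR}.

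\subsection{Our contributions}

We extend the theorems of \cite{BBR} in three directions.

First, stationarity is not needed, and neither is closeness to it. The limit \eqref{eq:bbr} holds around time $t\to\infty$ for every configuration with $\log N(0,x)\sim ax$, at every rank $n\to\infty$ with $\log n=O(t)$, and with an explicit centering (Corollary \ref{cor:exp}).

Second, the growth need not be exponential. Theorem \ref{thm:main} covers regular profiles from barely superlinear ones, such as $x\log x$, to $\exp(x^\alpha)$ for any $\alpha<2$. The exponent $2$ is where one leaves $\mathcal U$. The constant $a$ is replaced by an explicit function $a_t$.

Third, for subexponential growth and $\gamma>0$, the Gaussian regime reaches the edge. The lowest $O(\gamma/a_t)$ particles follow the Neumann problem \eqref{eq:spde} below, which resembles the equation of \cite{DT} near the boundary and that of \cite{BBR} far from it. In particular the lowest particle is asymptotically normal with variance $1/(2\gamma a_t)$ (Corollary \ref{cor:low}). One might hope that normality holds for every superlinear and subexponential configuration. Proposition \ref{prop:counter} shows that it does not.

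The positive results rest on Theorem \ref{thm:general}. This is a central limit theorem whose only assumption on the initial data is the convergence of their heat flow. It also covers non-equilibrium profiles on bounded time intervals.

\subsection{Proof overview}

As in \cite{DT,TT,BBR}, we start from It\^o's formula with heat kernels as test functions. We apply it to $\sum_i(x-X_i(t))_+$, which solves a parabolic obstacle problem with a small noise. This is the particle version of Duvaut's transformation of the Stefan problem \cite{Du}.

There are two main difficulties. The first is that the drift has acted for an unbounded time. We control its effect through positive association of the ranked particles, which gives a variance bound that does not grow with time (Lemma \ref{lem:dec}).

The second is the edge. We adapt the nondegeneracy and directional monotonicity arguments for the obstacle problem \cite{Caf,CPS} to show that the path of the lowest particle is H\"older with exponent above $1/2$, down to scales smaller than its fluctuations (Lemma \ref{lem:low}). This lets us linearize an integral equation for the boundary, of the type used classically for the Stefan problem \cite{Fr} and for the Atlas model in \cite{TT}.

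We linearize the difference of two independent copies of the system, and return to one copy by Cram\'er's theorem. In this way no rate of convergence in the hydrodynamic limit is required.

\subsection{Related Work and Future Research}

Hydrodynamic limits out of equilibrium on bounded macroscopic time intervals are proved in \cite{CDSS} for homogeneous Poisson data and in \cite{AB} for general data of polynomial growth; see also \cite{Je}. Part (i) of Theorem \ref{thm:general} is a result of the same kind. Central limit theorems are known for quantiles of independent Brownian motions \cite{Sw}, for rank-based models with smooth mean field coefficients \cite{KS}, and for a particle approximation of the supercooled Stefan problem \cite{BFH}. That independent motions produce exponential profiles at the leading edge is a central idea of \cite{RA}.

Some questions remain open. When $\gamma/a_t$ is large we center at medians, which we locate less precisely than the size of the fluctuations. We give no rates of convergence, and we do not characterize the configurations for which the lowest particle is asymptotically normal.

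\section{Main Results}

Let $p_t$ be the heat kernel, $P_t$ its semigroup, $\Phi$ the standard normal distribution function, and $\Phi_t(x)=\Phi(x/\sqrt t)$. The mean counting function of the system without drift is
\[
\bar N(t,x)=\sum_i\Phi_t(x-x_i).
\]
For a random variable $V$ put $V^\circ=V-\med V$, with any choice of median. For random fields, $\Rightarrow$ denotes convergence in distribution, uniformly on compact sets. As in \cite{BBR}, this means that the fields are locally uniformly close, in probability, to continuous fields that converge in law.

For $\theta\ge0$ let $J_\theta=[0,\infty)$ if $\theta>0$, and $J_0=(0,\infty)$. Consider
\begin{equation}\label{eq:spde}
\partial_s\xi=\tfrac12\partial_z\big((\theta+z)^2\partial_z\xi\big)+\dot\clw\quad\text{on }\RR\times J_\theta,\qquad\partial_z\xi(s,0)=0\ \text{ if }\theta>0 .
\end{equation}
The operator is the generator of $e^{U}-\theta$, where $U$ is a Brownian motion with drift $1/2$, reflected upward at $\log\theta$ if $\theta>0$. Its transition density $k_r(z,z')$ is symmetric. The stationary solution of \eqref{eq:spde} is the Gaussian field
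\[
\xi_\theta(s,z)=\int_{-\infty}^s\int_0^\infty k_{s-r}(z,z')\,\clw(dr\,dz'),\qquad
\E\,\xi_\theta(s,z)\xi_\theta(s',z')=\frac12\int_{|s-s'|}^\infty k_r(z,z')\,dr .
\]
At equal times the covariance is $1/(\theta+z\vee z')$. The field $\mathsf u(s,z)=-z\xi_0(a^2s,z)$ is the stationary solution of \eqref{eq:bbr}.

Our assumption on the deterministic initial configuration is that
\begin{equation}\label{eq:R}
F(x):=\log\frac{N(0,x)}x\ \text{ tends to }\infty\text{ and is regularly varying with index }\alpha\in[0,2).
\end{equation}
Choose $L_t\to\infty$ with $L_t^2\sim tF(L_t)$, which is possible by \cite[Theorem 1.5.12]{BGT}. For $\kappa\ge0$, with $\kappa<1$ if $\alpha=0$, set
\[
b=\sqrt{2(1-\kappa)}\quad\text{if }\alpha=0,\qquad b=\alpha z_*^{\alpha-1}\quad\text{if }\alpha>0,
\]
where $z_*$ is the unique positive root of $z^\alpha(1-\frac12\alpha^2z^{\alpha-2})=\kappa$.

The following is our main result. It is proved in Section \ref{sec:long}.

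\begin{theorem}\label{thm:main}
Let $\gamma\ge0$, assume \eqref{eq:R}, let $\kappa$ and $b$ be as above, and put $a_t=bL_t/t$. Suppose that, as $t\to\infty$, possibly along a sequence,
\[
n_t\to\infty,\qquad\frac{t}{L_t^2}\log\frac{n_t}{L_t}\to\kappa,\qquad\frac{2\gamma}{a_tn_t}\to\theta\in[0,\infty).
\]
Define $y_t$ by $\bar N(t,y_t)=n_t$. Then, jointly,
\begin{align*}
a_t\sqrt{n_t}\,X_{(\lfloor n_tz\rfloor)}\Big(t+\frac s{a_t^2}\Big)^\circ&\Rightarrow\xi_\theta(s,z)&&\text{on }\RR\times J_\theta,\\
\frac1{\sqrt{n_t}}\,N\Big(t+\frac s{a_t^2},\,y_t+\frac{x-s/2}{a_t}\Big)^\circ&\Rightarrow-e^x\xi_\theta(s,e^x-\theta)&&\text{on }\RR\times(\log\theta,\infty).
\end{align*}
If $\gamma\log n_t=o(a_t\sqrt{n_t})$, then the median of $N$ may be replaced by $\bar N$, and the median of $X_{(k)}(t')$ by the solution $x$ of $\bar N(t',x)=k$.
\end{theorem}

We record two special cases.

\begin{corollary}\label{cor:exp}
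Let $\gamma\ge0$ and $\log N(0,x)\sim ax$ with $a>0$. Let $n_t\to\infty$ with $\log n_t=O(t)$, and let $\bar N(t,y_t)=n_t$. Then, with $\mathsf u$ the stationary solution of \eqref{eq:bbr},
\[
n_t^{-1/2}(N-\bar N)(t+s,\,y_t+x-as/2)\Rightarrow\mathsf u(s,e^{ax})\qquad\text{on }\RR^2 .
\]
\end{corollary}

\begin{corollary}\label{cor:low}
Let $\gamma>0$, assume \eqref{eq:R} with $F(x)=o(x)$, and define $a_t$ with $\kappa=0$. Then $\med X_{(0)}(t)\sim-(1-\alpha/2)a_tt$, and
\[
\sqrt{2\gamma a_t}\;X_{(0)}(t+s/a_t^2)^\circ\Rightarrow\xi_1(s,0).
\]
The limit is a stationary Gaussian process with variance one, whose covariance at lag $s$ is $\int_{|s|}^\infty\big(p_r(r/2)-\frac12\Phi(-\sqrt r/2)\big)dr$.
\end{corollary}

\begin{remark}
(i) In Corollary \ref{cor:low}, if $N(0,x)=x^{\beta+o(1)}$ with $\beta>1$, then $a_t\sim\sqrt{(\beta-1)\log t/t}$. If $\log N(0,x)\sim x^\alpha$ with $0<\alpha<1$, then $a_t\sim\big(\alpha^\alpha(2/t)^{1-\alpha}\big)^{1/(2-\alpha)}$. The fluctuation exponent $(1-\alpha)/(4-2\alpha)$ runs from the value $1/4$ of \cite{DT} to the value $0$ of \cite{Ts,BBR}.

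(ii) Under $\nu_a^\gamma$, the variable $e^{aX_{(k)}(0)}$ has the Gamma law with shape $k+1+2\gamma/a$. This explains the parameter $\theta$, and why a Gaussian limit requires $n_t\to\infty$.
\end{remark}

Some regularity of the configuration is needed.

\begin{proposition}\label{prop:counter}
Let $\gamma>0$. There is a configuration with $x^2\le N(0,x)\le\exp(x^{0.9})$ for large $x$, and there are $t_j\to\infty$, $\mu_j\in\RR$ and $s_j>0$, such that $(X_{(0)}(t_j)-\mu_j)/s_j$ converges in law to $\min(\mathcal N,0)$, where $\mathcal N$ is standard normal.
\end{proposition}

We now state the general theorem. Let $n\to\infty$ along a sequence of reals. For each $n$, let $X^n$ be an Atlas model with drift $ng_n$, started at time $-T_n\le0$ from a deterministic $(x_i^n)\in\mathcal U$. Let $N^n$ be its counting function, and let $\hat X_i^n(t)=x_i^n+W_i(t)-W_i(-T_n)$ be the particles without drift. Put
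\[
G_n(t,x)=\frac1{2n}\sum_i\E\big(x-\hat X_i^n(t)\big)_+^2 .
\]

\noindent\textbf{Condition (H).} \emph{$T_n\to T\in[0,\infty]$ and $g_n\to g\in[0,\infty)$. With $I=(-T,\infty)$, the functions $G_n$ converge pointwise on $I\times\RR$ to a positive finite function $G$, and $G(t,-\infty)=0$.}
\medskip

Call a function \emph{caloric} if it solves $\partial_tf=\frac12\partial_{xx}f$. The $G_n$ are caloric and nondecreasing in both variables. So under (H) they converge locally uniformly with all derivatives. Write $u_n=\partial_xG_n$ and $m_n=\partial_{xx}G_n$, with limits $u$ and $m$. Then $nm_n$ is the mean counting function of $\hat X^n$. By convexity, $u>0$ and $u(t,-\infty)=m(t,-\infty)=0$. The effect of the drift is measured by
\[
R_n(t,x)=g_n\int_{-T_n}^t\Phi_{t-s}\big(x-X^n_{(0)}(s)\big)\,ds .
\]

\begin{theorem}\label{thm:general}
Assume (H).

\emph{(i)} There is exactly one continuous $v\ge0$ on $I\times\RR$ such that
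\begin{equation}\label{eq:hydro}
v(t,x)=u(t,x)-g\int_{-T}^tP_{t-s}\one\{v(s,\cdot)>0\}(x)\,ds .
\end{equation}
It is convex and $C^1$ in $x$. The set $\{v>0\}$ has the form $\Omega=\{x>\sigma(t)\}$, where $\sigma$ is finite and continuous if $g>0$, and $\sigma\equiv-\infty$ if $g=0$. The density $\rho=\partial_{xx}v$ is positive on $\Omega$, and $\mathfrak m=\partial_xv(t,\infty)\in(0,\infty]$ does not depend on $t$. Let $J=[0,\mathfrak m)$ if $g>0$ and $J=(0,\mathfrak m)$ if $g=0$. Let $q(t,\cdot)$ be the inverse of $\partial_xv(t,\cdot)$, with $q(t,0)=\sigma(t)$. Then $X^n_{(\lfloor nz\rfloor)}(t)\to q(t,z)$ in probability, locally uniformly on $I\times J$.

\emph{(ii)} Jointly,
\[
\sqrt n\,X^n_{(\lfloor nz\rfloor)}(t)^\circ\Rightarrow\xi(t,z)\ \text{ on }I\times J,\qquad
n^{-1/2}N^n(t,x)^\circ\Rightarrow-\rho(t,x)\,\xi\big(t,\partial_xv(t,x)\big)\ \text{ on }\Omega .
\]
Here $\xi$ is the continuous centered Gaussian field such that, for $0<z_1<z_2<\mathfrak m$,
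\begin{equation}\label{eq:xi}
\int_{z_1}^{z_2}\xi(t,z)\,dz=\int_{-T}^t\int_J\PP\big(q(t,z_1)\le S^{s,q(s,z')}(t)<q(t,z_2)\big)\,\clw(ds\,dz'),
\end{equation}
and $S^{s,y}$ is a Brownian motion started from $y$ at time $s$ and reflected upward at $\sigma$.

\emph{(iii)} If $\sqrt n\,\E R_n\to0$ pointwise, then the median of $N^n$ may be replaced by $nm_n$, and the median of $X^n_{(k)}(t)$ by the solution $x$ of $nm_n(t,x)=k$.
\end{theorem}

\begin{remark}
Part (iii) applies whenever $T<\infty$ and the drift is $o(\sqrt n)$. If the initial data are random and (H) holds in probability with deterministic $G$, the theorem can be applied conditionally on them, along almost surely convergent subsequences. The total fluctuation is then the heat flow of the initial fluctuation plus an independent copy of the field in (ii). The setting of \cite{BBR} is the case of a translate of $\nu_a^\gamma$, started at time $-1$.
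\end{remark}

\section{Proof of Fluctuation Results}\label{sec:fluct}

In this section we prove Theorem \ref{thm:general}. We assume (H) and drop the superscript $n$ from the particles. Note that $X_i\ge\hat X_i$. Constants $c,C$ do not depend on $n$ and may change from line to line. \emph{With high probability} means with probability tending to one. The symbol $\partial_x$ denotes the right derivative. Define
\begin{equation}\label{eq:dec}
v_n(t,x)=\frac1n\sum_i(x-X_i(t))_+,\qquad\sigma_n=X_{(0)},\qquad f_n=u_n-R_n,\qquad\zeta_n=\sqrt n\,(v_n-f_n).
\end{equation}
Then $\partial_xv_n=N^n/n$, and $v_n(t,x)>0$ exactly when $x>\sigma_n(t)$.

For $p=(t,x)$, let $\Xi_r=(t-r,x+B_r)$, where $B$ is an auxiliary Brownian motion. The symbols $\PP_p$ and $\EE_p$ refer to $B$ alone. We have $R_n(p)=g_n\EE_p\int_0^{t+T_n}\one\{v_n(\Xi_r)>0\}dr$. Hence, for each realization of the particles,
\begin{equation}\label{eq:stop}
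f_n(p)=\EE_pf_n(\Xi_\tau)-g_n\EE_p\int_0^\tau\one\{v_n(\Xi_r)>0\}\,dr
\end{equation}
for every stopping time $\tau$ bounded by the exit time from a compact subset of $I\times\RR$.

Suppose that $T=\infty$. The nonnegative local martingale $G(\Xi_r)$ converges, and it is at most $G(t,x+B_r)$, whose lower limit is zero. Using also that $G$ is monotone in $x$, we get
\begin{equation}\label{eq:Gzero}
G(\Xi_r)\to0\ \text{ a.s.},\qquad G(t-r,x+A\sqrt r)\to0\ \text{ for each }A,\qquad\text{as }r\to\infty .
\end{equation}

The first lemma identifies the noise and gives the basic variance bound. Put $\psi_r(x)=\EE(x+B_r)_+$.

\begin{lemma}\label{lem:dec}
For $-T_n\le s\le t$ and $x\in\RR$, almost surely,
\begin{equation}\label{eq:noise}
P_{t-s}\zeta_n(s,\cdot)(x)=-\frac1{\sqrt n}\sum_i\int_{-T_n}^s\Phi_{t-r}(x-X_i(r))\,dW_i(r).
\end{equation}
Moreover,
\begin{equation}\label{eq:var}
n\Var v_n(t,x)\le\E\zeta_n(t,x)^2\le\Gamma_n(t,x):=\min\{2G_n(t,x),\,(t+T_n)m_n(t,x)\}.
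\end{equation}
\end{lemma}

\begin{proof}
Apply It\^o's formula to $\psi_{t-r}(x-X_i(r))$ and sum over $i$. The series converge because $X_i\ge\hat X_i$, and the result is \eqref{eq:noise}. Replacing $X_i$ by $\hat X_i$ increases the integrands. Therefore
\begin{equation}\label{eq:free}
\E\big(P_{t-s}\zeta_n(s,\cdot)(x)\big)^2\le\frac1n\sum_i\E\int_{-T_n}^s\Phi_{t-r}(x-\hat X_i(r))^2dr=\frac1n\sum_i\Var\psi_{t-s}(x-\hat X_i(s)).
\end{equation}
The middle term is at most $(s+T_n)m_n(t,x)$, and the last is at most $2G_n(t,x)$. This gives the second inequality in \eqref{eq:var}.

For the first inequality, we show that the variables $X_{(k)}(s)$ are associated. That is, bounded increasing functions of finitely many of them have nonnegative covariance. Independent variables are associated, and association is preserved by increasing maps and by weak limits \cite{EPW}.

In the system with $M$ particles, the ranked process is a Brownian motion with constant drift, normally reflected in $\{y_0\le\dots\le y_{M-1}\}$ \cite{PP}. It is a continuous function of the driving path \cite{Tan}. It is also increasing in the increments of that path \cite{Sar}: if $y'$ is driven by a path with larger increments than $y$, then $\sum_k(y_k-y'_k)_+^2$ is nonincreasing. Piecewise linear approximation of the driving path now gives association for finite $M$.

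In the infinite system, the first $M$ particles solve the $M$-particle equation until another particle becomes the lowest. On a bounded time interval, the probability that some $\hat X_j$ with $j\ge M$ goes below $\max_{i\le k}X_i$ tends to zero as $M\to\infty$. So the lowest $k+1$ ranked paths of the finite systems converge in law to those of the infinite system, which are therefore associated.

Both $v_n(t,x)$ and $R_n(t,x)$ are $L^2$ limits of bounded decreasing functions of these variables, so their covariance is nonnegative. Hence $\Var v_n\le\Var(v_n+R_n)=\E\zeta_n^2/n$.
\end{proof}

In particular $\E v_n+\E R_n=u_n$. The next lemma says that the remote past contributes little.

\begin{lemma}\label{lem:past}
For each $(t,x)\in I\times\RR$,
\[
\lim_{s\downarrow-T}\limsup_n\E\Big[P_{t-s}R_n(s,\cdot)(x)+\big(P_{t-s}\zeta_n(s,\cdot)(x)\big)^2\Big]=0 .
\]
\end{lemma}

\begin{proof}
If $T<\infty$, both terms have expectation at most $C(s+T_n)$. Let $T=\infty$ and $A>0$. The set $\{y:p_r(y)>2p_r(y-A)\}$ has $p_r$-mass $\epsilon_A(r)=\Phi_r(A/2-r\log2/A)$, which is integrable in $r$. Also $\Phi_r(y)\le2\Phi_r(y-A)+\epsilon_A(r)$. Thus
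\[
\E P_{t-s}R_n(s,\cdot)(x)=g_n\E\int_{t-s}^{t+T_n}\Phi_r(x-\sigma_n(t-r))\,dr\le2u_n(t,x-A)+g_n\int_{t-s}^\infty\epsilon_A(r)\,dr .
\]
For the noise, $\psi_r(y)^2\le\Phi(-A)\,\EE(y+B_r)_+^2$ if $y\le-A\sqrt r$, by Cauchy--Schwarz. For other $y$ we have $\psi_r(y)\le y+(A+1)\sqrt r$. So \eqref{eq:free} is at most
\[
2\Phi(-A)G_n(t,x)+2G_n\big(s,x+(A+1)\sqrt{t-s}\big).
\]
Let $n\to\infty$, then $s\to-\infty$ using \eqref{eq:Gzero}, and then $A\to\infty$.
\end{proof}

The following two regularity estimates are proved in Section \ref{sec:reg}. Their exponents are not optimal.

\begin{lemma}\label{lem:reg}
For each compact rectangle $Q\subset I\times\RR$ there is a tight sequence of random variables $K_n$ such that, on $Q$, the functions $\zeta_n,\partial_x\zeta_n,R_n,\partial_xR_n$ are bounded by $K_n$, and
\begin{gather*}
|\zeta_n(t,x)-\zeta_n(s,x)|\le K_n|t-s|^{0.48},\\
|\partial_x\zeta_n(t,x)-\partial_x\zeta_n(s,y)|\le K_n\big(|t-s|^{1/2}+|x-y|+n^{-1}\big)^{1/4},\\
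|R_n(t,x)-R_n(s,x)|\le K_n|t-s|^{0.9},\qquad|\partial_xR_n(t,x)-\partial_xR_n(t,y)|\le K_n|x-y|^{0.9}.
\end{gather*}
\end{lemma}

\begin{lemma}\label{lem:low}
Let $g>0$ and let $I_0\subset I$ be a compact interval. There are $A<\infty$ and a tight sequence $K_n$ such that, with high probability, for all $s,t\in I_0$,
\[
v_n(t,A)\ge\tfrac12,\qquad|\sigma_n(t)|\le A,\qquad|\sigma_n(t)-\sigma_n(s)|\le K_n\big(|t-s|\vee n^{-1.01}\big)^{0.51}.
\]
\end{lemma}

These lemmas suffice for part (i) of Theorem \ref{thm:general}. For part (ii), take an independent copy of the system with the same initial configuration, and mark its quantities with a tilde. Set
\[
D_n=\sqrt n\,(v_n-\tilde v_n),\qquad\eta_n(t,z)=\sqrt n\,\big(X_{(\lfloor nz\rfloor)}(t)-\tilde X_{(\lfloor nz\rfloor)}(t)\big).
\]
With $\clw'$ a white noise on $\Omega$, define
\begin{align*}
Z(t,x)&=-\int_{\Omega\cap\{s<t\}}\Phi_{t-s}(x-y)\sqrt{\rho(s,y)}\,\clw'(ds\,dy),\\
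Y(t,x)&=-\int_{\Omega\cap\{s<t\}}\PP\big(S^{s,y}(t)<x\big)\sqrt{\rho(s,y)}\,\clw'(ds\,dy).
\end{align*}
The next two propositions are proved in Sections \ref{sec:lin} and \ref{sec:edge}, using part (i).

\begin{proposition}\label{prop:lin}
$(\zeta_n,\tilde\zeta_n,D_n)\Rightarrow(Z,\tilde Z,Y-\tilde Y)$ on $I\times\RR$, where $(\tilde Z,\tilde Y)$ is an independent copy of $(Z,Y)$.
\end{proposition}

\begin{proposition}\label{prop:edge}
Let $g>0$. For each compact $I_0\subset I$ and each $\veps>0$,
\[
\lim_{z_0\downarrow0}\limsup_n\Pb\Big(\sup_{t\in I_0,\ z\le z_0}|\eta_n(t,z)-\eta_n(t,0)|>\veps\Big)=0 .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:general}}

\emph{Part (i).} We begin with uniqueness. Let $v,v'$ be two solutions, and let $\tau$ be the hitting time of $\{v'=0\}$ by $\Xi$, with $\tau=t+T$ if there is none. By the strong Markov property and $v\ge0$,
\[
(u-v)(p)\le g\,\EE_p\tau+\EE_p[u(\Xi_\tau);\tau<t+T]=(u-v')(p).
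\]
By symmetry $v=v'$.

By Lemma \ref{lem:reg}, $v_n$ is tight in $C(I\times\RR)$. If $g=0$, Lemma \ref{lem:past} gives $\E R_n\to0$. So $v_n\to v=u>0$ and $\sigma_n\to-\infty$, locally uniformly in probability.

If $g>0$, then $(v_n,\sigma_n)$ is tight by Lemma \ref{lem:low}. Let $(v,\sigma)$ be a limit point in law. Then $\sigma$ is locally $0.51$-H\"older. The function $v(t,\cdot)$ is convex, is $C^1$ by Lemma \ref{lem:reg}, vanishes on $(-\infty,\sigma(t)]$, and is not identically zero. By Lemma \ref{lem:past},
\[
v(t,x)=u(t,x)-g\int_{-T}^t\Phi_{t-s}(x-\sigma(s))\,ds .
\]

In both cases $\rho=\partial_{xx}v$ is nonnegative and caloric on $\Omega=\{x>\sigma(t)\}$. If $\rho$ vanished at some $(t,x)\in\Omega$, the strong maximum principle would make it vanish on $\{t\}\times(\sigma(t),\infty)$, and then $v(t,\cdot)\equiv0$. So $\rho>0$ and $v>0$ on $\Omega$. Hence $v$ is the unique solution of \eqref{eq:hydro}, and the convergence holds in probability.

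The limiting slope $\mathfrak m$ is constant because $0\le P_{t-s}v(s,\cdot)-v(t,\cdot)\le g(t-s)$. Convexity gives $\partial_xv_n\to\partial_xv$ locally uniformly. Together with $\sigma_n\to\sigma$, this gives the convergence of the ranked particles.

\emph{Part (ii).} Near a given compact subset of $\Omega$, with high probability, both $f_n+g_nt$ and
\[
\sqrt n(f_n-\tilde f_n)=D_n-\zeta_n+\tilde\zeta_n
\]
are caloric. Their uniform convergence therefore implies that of their derivatives. Also, $\partial_x\zeta_n$ is asymptotically equicontinuous by Lemma \ref{lem:reg}. Thus $\partial_{xx}f_n\to\rho$ and, by Proposition \ref{prop:lin}, $\partial_xD_n\Rightarrow\partial_x(Y-\tilde Y)$ on $\Omega$.

Let $(t,z)$ range over a compact subset of $I\times(0,\mathfrak m)$, and let $x,\tilde x$ be the positions of rank $\lfloor nz\rfloor$ in the two copies. By Lemma \ref{lem:reg}, the jumps of $\partial_xv_n$ are at most $K_nn^{-3/4}$. So, uniformly and in probability,
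\[
o(1)=\sqrt n\,\big(\partial_xv_n(t,x)-\partial_x\tilde v_n(t,\tilde x)\big)=\big(\rho(t,q(t,z))+o(1)\big)\eta_n(t,z)+\partial_xD_n(t,\tilde x)+o(1).
\]
It follows that $\eta_n\Rightarrow\sqrt2\,\xi$ on $I\times(0,\mathfrak m)$, where $\xi(t,z)=-(\partial_xY/\rho)(t,q(t,z))$. Integrating in $z$ and substituting $y=q(s,z')$ in the definition of $Y$ gives \eqref{eq:xi}. When $g>0$, Proposition \ref{prop:edge} gives asymptotic equicontinuity up to $z=0$. So $\xi$ extends continuously, and the convergence holds on $I\times J$.

It remains to return to one copy. Let $V_n\in C(I\times J)\times C(\Omega)$ consist of $\sqrt nX_{(nz)}(t)$, interpolated linearly in $z$, and of $n^{3/2}(v_n(t,x+1/n)-v_n(t,x))$. By Lemma \ref{lem:reg}, the second component differs from $n^{-1/2}N^n$ by $o(1)$. We have shown that $V_n-\tilde V_n$ converges in law to $\sqrt2\,V$, where $V$ is the Gaussian pair in the statement.

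By \cite[Theorem III.2.2]{Par}, if sums of two independent elements of a complete separable metric group are tight, then each summand is tight after deterministic shifts. So $V_n-c_n$ is tight for some deterministic $c_n$. Let $V'$ be a limit point. Cram\'er's theorem \cite{Cr} says that if a sum of two independent real random variables is normal, then so is each of them. Applied to finite linear combinations of values of $V'$, it shows that $V'$ has the law of $V+\phi$ for a deterministic continuous $\phi$.

A normal law has a unique median. By considering convergent sequences of points, we see that the medians of the fields in the statement, minus $c_n$, converge locally uniformly to $\phi$ along the subsequence. So the fields centered at their medians converge to $V$. The limit does not depend on the subsequence, which proves (ii).

\emph{Part (iii).} The assumption forces $g=0$. On a given compact set, $R_n$ is then nonnegative and caloric with high probability. By Harnack's inequality, $\sqrt n\,\partial_xR_n\to0$ locally uniformly in probability. Therefore
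\[
n^{-1/2}(N^n-nm_n)=\partial_x\zeta_n+o(1)\Rightarrow\partial_xZ .
\]
The limit is a centered Gaussian field, so $\med N^n=nm_n+o(\sqrt n)$. Evaluating at $x=X_{(k)}(t)$ and using $\partial_xm_n\to\rho>0$ gives the claim for the ranked particles.\qed

\subsection{Proofs of Lemmas \ref{lem:reg} and \ref{lem:low}}\label{sec:reg}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
Fix $s_0\in I$ earlier than $Q$. Put $\zeta^\old(t,\cdot)=P_{t-s_0}\zeta_n(s_0,\cdot)$ and $\zeta^\new=\zeta_n-\zeta^\old$, and split $R_n$ in the same way. The old parts are caloric for $t>s_0$, with $\E|\zeta^\old|\le\sqrt{2G_n}$ and $\E R^\old\le u_n$. By interior estimates, the suprema on $Q$ of these functions and of each of their derivatives are tight. The bounds on $R^\new$ follow by integrating
\[
\|\Phi_{r+\delta}-\Phi_r\|_\infty\le C(1\wedge\delta/r),\qquad\|p_r(\cdot+d)-p_r\|_\infty\le Cr^{-1/2}(1\wedge d/\sqrt r).
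\]

We turn to $\zeta^\new$. Let $k\ge2$. The sum $\sum_i\Phi_r(x-\hat X_i(s))$ has independent terms in $[0,1]$ and mean $nm_n(s+r,x)$. Hence, for $s\ge s_0$, $r\ge0$ and $x$ in bounded sets,
\begin{equation}\label{eq:count}
\Big\|\sum_i\Phi_r(x-X_i(s))\Big\|_k\le Cn .
\end{equation}
For $0<r\le r'$ and $d=|y-y'|+\sqrt{r'-r}$ we have
\begin{align}
(\Phi_r(y)-\Phi_{r'}(y'))^2&\le C(1\wedge d^2/r)\,(\Phi_r(y)+\Phi_{r'}(y')),\label{eq:k1}\\
(p_r(y)-p_{r'}(y'))^2&\le Cr^{-1/2}(1\wedge d^2/r)\,(p_r(y)+p_{r'}(y')).\label{eq:k2}
\end{align}
Both are clear if $d^2\ge r/4$. Otherwise the mean value theorem bounds the two differences by $Cdr^{-1/2}e^{-y^2/3r}$ and $Cdr^{-1}e^{-y^2/3r}$, which suffices.

By \eqref{eq:count}, \eqref{eq:k1} and the Burkholder--Davis--Gundy (BDG) inequality, the increments of $\zeta^\new$ over parabolic distance $d$ have $L^k$ norm at most $Cd\sqrt{\log(C/d)}$. Kolmogorov's criterion gives the bounds on $\zeta_n$.

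For the derivative, put $\veps=n^{-2}$ and
\[
\chi(t,x)=P_\veps\partial_x\zeta^\new(t,\cdot)(x)=-\frac1{\sqrt n}\sum_i\int_{s_0}^tp_{t+\veps-s}(x-X_i(s))\,dW_i(s).
\]
Let $H(s)=\sum_ip_r(x-X_i(s))$ with $r=t+\veps-s$, and let $H^*(s)=\sup_{[s_0,s]}H$. By \eqref{eq:count}, $\|H(s_0)\|_k\le Cn$. By It\^o's formula, $H$ has drift at most $ng_n\|p_r'\|_\infty\le Cn/r$, and its bracket grows at rate at most $Cr^{-3/2}H$. After localization, BDG gives
\[
\|H^*(s)\|_k\le Cn\log(C/r)+Cr^{-1/4}\|H^*(s)\|_k^{1/2}.
\]
Since $r^{-1/2}\le n$, we get $\|H(s)\|_k\le Cn\log(C/r)$. By \eqref{eq:k2} and BDG, $\|\chi\|_k\le C$, and the increments of $\chi$ have $L^k$ norm at most $C\sqrt{d\log(C/d)}$. So $\chi$ is bounded and $1/3$-H\"older for the parabolic distance, with tight constants.

Finally we remove the smoothing. All $O(\cdot)$ terms below have tight constants. Write
\[
\partial_xv_n=\phi_n+n^{-1/2}\partial_x\zeta^\new,\qquad\phi_n=P_{t-s_0}\partial_xv_n(s_0,\cdot)-\partial_xR^\new .
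\]
The first term of $\phi_n$ is caloric with tight derivatives, and $\int_0^\infty\|p_{r+\veps}-p_r\|_\infty dr\le C/n$. So $P_\veps\phi_n=\phi_n+O(1/n)$, and
\[
P_\veps\partial_xv_n=\phi_n+n^{-1/2}\chi+O(1/n).
\]
This function is $O(1)$, and it changes by $O(n^{-3/4})$ when $x$ changes by $l=n^{-1}\log n$. Since $\partial_xv_n$ is nonnegative and nondecreasing in $x$,
\[
P_\veps\partial_xv_n(x-l)-e^{-(\log n)^2/2}P_\veps\partial_xv_n(x)\le\partial_xv_n(x)\le\frac{P_\veps\partial_xv_n(x+l)}{\Phi(\log n)} .
\]
Hence $\partial_xv_n=P_\veps\partial_xv_n+O(n^{-3/4})$. That is, $\partial_x\zeta^\new=\chi+O(n^{-1/4})$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:low}]
Write $I_0=[t_-,t_+]$. Each step uses the earlier ones on a slightly larger time interval, which is allowed since $I_0$ is arbitrary.

\emph{Step 1: upper bound.} For $s<t_-$, the function
\[
P_{t_--s}\E v_n(s,\cdot)=u_n(t_-,\cdot)-\E P_{t_--s}R_n(s,\cdot)
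\]
is convex. By Lemma \ref{lem:past}, we can fix $s$ so that for large $n$ it is at least $u(t_-,0)/2$ at $0$. It is at most $u(t_-,0)/4$ at a fixed negative point. So it grows at least linearly, uniformly in $n$. For $t\in I_0$, convexity gives
\[
\E v_n(t,\cdot)\ge P_{t-s}\E v_n(s,\cdot)-g_n(t-s)\ge P_{t_--s}\E v_n(s,\cdot)-g_n(t_+-s).
\]
Thus $\E v_n(t,A)\ge1$ on $I_0$ for some $A$. By \eqref{eq:var} and Lemma \ref{lem:reg}, with high probability $v_n(\cdot,A)\ge1/2$ on $I_0$, and so $\sigma_n<A$ there.

\emph{Step 2: mass near the lowest particle.} We claim that with high probability, for all $h\in[n^{-2},1]$ and $[t-h,t]\subset I_0$,
\begin{equation}\label{eq:push}
v_n\big(t-h,\ \sigma_n(t)+2\sqrt h\log n\big)\ge g_nh .
\end{equation}
Call $i$ bad if, for some such $h$ and $t$, the path $W_i$ oscillates by more than $w=\sqrt h\log n$ on $[t-h,t]$. This has probability at most $Ce^{-c(\log n)^2}$. Given $\hat X_i(t_-)=y$, the square root of the probability that $\hat X_i$ visits $(-\infty,A]$ during $I_0$ is at most $C\Phi_{3(t_+-t_-)}(A-y)$. By Cauchy--Schwarz, the expected number of bad particles that visit $(-\infty,A]$ is at most $Cne^{-c(\log n)^2}$. So we may assume that no particle that is lowest at some time in $I_0$ is bad.

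Following backward the particle that is lowest at time $t$ shows that $\sigma_n\le\sigma_n(t)+w$ on $[t-h,t]$. Now consider the last time in $[t-h,t]$ at which particle $i$ is lowest. It shows that the displacement this particle receives from the drift during $[t-h,t]$ is at most $(\sigma_n(t)+2w-X_i(t-h))_+$. These displacements sum to $ng_nh$, which gives \eqref{eq:push}.

From now on we fix a realization for which Steps 1 and 2 hold, and for which Lemma \ref{lem:reg} holds on a large rectangle with $K_n\le K$. Constants may depend on $K$, and $n$ is large.

\emph{Step 3: a barrier, and the lower bound.} Fix a small $d\in(0,1)$. For $p=(t,x)$ with $v_n(p)>0$, let $Q_p=[t-d^2,t]\times[x-d,x+d]$. Let $\tau$ be the first time $r$ at which $r=d^2$, or $|B_r|=d$, or $\Xi_r$ is on the graph of $\sigma_n$. Then
\[
2\EE_p\tau=\EE_p(\tau+B_\tau^2)\ge d^2\,\PP_p(\Xi_\tau\text{ is not on the graph}).
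\]
So, for a function $\phi$ on $Q_p$ and numbers $c>0$ and $\epsilon$,
\begin{equation}\label{eq:barrier}
\left.\begin{aligned}&\phi(p)\le\EE_p\phi(\Xi_\tau)-c\,\EE_p\tau,\\&\phi\le\epsilon\text{ on the graph},\quad\phi\le\epsilon+cd^2/2\text{ on }Q_p\end{aligned}\right\}\quad\Longrightarrow\quad\phi(p)\le\epsilon .
\end{equation}

Enlarge $A$ so that $u(t_+,-A+2)\le gd^2/4$. By \eqref{eq:stop} and $f_n\le u_n$, we can apply \eqref{eq:barrier} at $x=-A+1$ with $\phi=f_n$, $c=g_n$ and $\epsilon=Kn^{-1/2}$. This gives $v_n(\cdot,-A+1)\le2Kn^{-1/2}$. Comparing with \eqref{eq:push} for $h=n^{-1/4}$, we obtain $\sigma_n\ge-A$.

\emph{Step 4: comparison with a translate.} Let $n^{-0.9}\le\delta\le\delta_0$, where $\delta_0$ is a small constant. Let $|\delta'|\le2\delta$, $l=\delta^{3/4}$ and $\mu=l/(2A+2)$. Since $v_n(s,\cdot)$ is convex and vanishes at $-A$,
\[
v_n(s,y+l)\ge(1+\mu)v_n(s,y)\qquad\text{for }y\le A+2 .
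\]
Let $p=(t,x)$ satisfy $v_n(p)>0$ and $x\le A+1$, and put
\[
\phi(s,y)=(1+\mu)f_n(s,y)-f_n(s+\delta',y+l).
\]
By \eqref{eq:stop}, applied at $p$ and at $p+(\delta',l)$, the first condition in \eqref{eq:barrier} holds with $c=\mu g_n$. Moreover, $\phi(s,y)$ differs from $(1+\mu)v_n(s,y)-v_n(s+\delta',y+l)$ by at most $Cn^{-1/2}\Theta(s,y)$, where
\[
\Theta(s,y)=l+\sup_{|s'-s|\le2\delta}|\zeta_n(s',y)-\zeta_n(s,y)| .
\]
By Lemma \ref{lem:reg} and $n^{-1/2}\le\delta^{5/9}$, we have on $Q_p$
\[
\phi\le v_n(s,y+l)-v_n(s+\delta',y+l)+Cn^{-1/2}\delta^{0.48}\le C\delta^{0.9}\le\mu g_nd^2/2,
\]
if $\delta_0$ is small enough. Let $\bar\Theta$ bound $\Theta$ at all points with $|y-\sigma_n(s)|\le\sqrt\delta$, and at $p$. Then \eqref{eq:barrier} yields
\begin{equation}\label{eq:cone}
v_n(p+(\delta',l))\ge v_n(p)-C_0n^{-1/2}\bar\Theta .
\end{equation}

Now let $|t-t'|\le\delta$. Take $h=2C_0n^{-1/2}\bar\Theta/g_n$, $p=(t-h,\sigma_n(t)+2\sqrt h\log n)$ and $\delta'=t'-t+h$. Suppose that $h\ge n^{-2}$ and $4h(\log n)^2\le\delta$. Then \eqref{eq:push} shows that the right side of \eqref{eq:cone} is positive. Therefore
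\begin{equation}\label{eq:mod}
\sigma_n(t')\le\sigma_n(t)+2\sqrt h\log n+\delta^{3/4}.
\end{equation}

\emph{Step 5: two applications of \eqref{eq:mod}.} We may always take $\bar\Theta=C\delta^{0.48}$. Since $n^{-1/2}(\log n)^2\le\delta^{0.55}$, this gives $h(\log n)^2\le C\delta^{1.03}$. Hence
\begin{equation}\label{eq:first}
|\sigma_n(t)-\sigma_n(t')|\le C\delta^{0.51}\qquad\text{for }|t-t'|\le\delta,\quad\delta\ge n^{-0.9}.
\end{equation}

Next let $\delta=n^{-0.9}$. We show that $\bar\Theta=C\delta^{5/8}$ is allowed. Let $|y-\sigma_n(s)|\le\sqrt\delta$. By \eqref{eq:first}, $v_n$ vanishes to the left of $y-2\sqrt\delta$ during $[s-2\delta,s+2\delta]$. So $\zeta_n=-\sqrt nf_n$ is caloric there. Let $\omega$ be a smooth probability density supported in $[y-4\sqrt\delta,y-3\sqrt\delta]$, with $\int|\omega'|\le C\delta^{-1/2}$. By Lemma \ref{lem:reg},
\[
\Big|\frac d{ds'}\int\zeta_n(s',x)\omega(x)\,dx\Big|=\frac12\Big|\int\big(\partial_x\zeta_n(s',x)-\partial_x\zeta_n(s',y)\big)\omega'(x)\,dx\Big|\le C\delta^{1/8-1/2}.
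\]
Also, $\zeta_n(s',\cdot)-\zeta_n(s,\cdot)$ has Lipschitz constant at most $C\delta^{1/8}$. Together these give $\Theta(s,y)\le C\delta^{5/8}$.

With this choice $h\asymp n^{-17/16}$, and by \eqref{eq:first} the point $p$ is within $\sqrt\delta$ of the graph, as required. So \eqref{eq:mod} gives $|\sigma_n(t)-\sigma_n(t')|\le n^{-0.53}$ for $|t-t'|\le n^{-0.9}$. Since $0.53>1.01\times0.51$, this and \eqref{eq:first} prove the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lin}}\label{sec:lin}

\emph{Step 1: the noise.} The fields $\zeta_n$ are tight by Lemma \ref{lem:reg}. By \eqref{eq:noise}, $\zeta_n(t,x)$ and $\zeta_n(t',x')$ are terminal values of continuous martingales with bracket
\[
\int_{-T_n}^{t\wedge t'}\frac1n\sum_i\Phi_{t-s}(x-X_i(s))\,\Phi_{t'-s}(x'-X_i(s))\,ds .
\]
For fixed $s$, the integrand converges in probability to $\int\Phi_{t-s}(x-y)\Phi_{t'-s}(x'-y)\rho(s,y)dy$. Indeed, $\partial_xv_n\to\partial_xv$, and the particles above $A$ contribute at most $\Phi_{t'-s}(x'-A)m_n(t,x)$ in mean. The integrand is bounded in $L^2$ by \eqref{eq:count}, and the times near $-T$ are negligible by Lemma \ref{lem:past}. So the bracket converges in probability to the covariance of $Z$. The martingale central limit theorem gives $\zeta_n\Rightarrow Z$.

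\emph{Step 2: comparison of the copies.} Fix a compact rectangle $Q$, and compact rectangles $Q_j$ whose interiors increase to $I\times\RR$. Let $\varsigma_j$ be the exit time of $\Xi$ from $Q_j$. Let $\tau_n,\tilde\tau_n,\tau$ be its hitting times of the zero sets of $v_n,\tilde v_n,v$. Put $\bar\zeta_n=\zeta_n-\tilde\zeta_n$.

Before $\tau_n$ we have $\one\{v_n>0\}\ge\one\{\tilde v_n>0\}$ along $\Xi$. So by \eqref{eq:stop}, the value of $D_n-\bar\zeta_n=\sqrt n(f_n-\tilde f_n)$ at $p$ is at most its $\EE_p$-mean at $\Xi_{\tau_n\wedge\varsigma_j}$. Also $D_n\le0$ at $\Xi_{\tau_n}$. Together with the symmetric argument, this gives
\begin{equation}\label{eq:sandwich}
\bar\zeta_n(p)-\EE_p\bar\zeta_n(\Xi_{\tilde\tau_n\wedge\varsigma_j})-\mathcal E_{n,j}(p)\le D_n(p)\le\bar\zeta_n(p)-\EE_p\bar\zeta_n(\Xi_{\tau_n\wedge\varsigma_j})+\mathcal E_{n,j}(p),
\end{equation}
where $\mathcal E_{n,j}(p)=\EE_p|D_n(\Xi_{\varsigma_j})|$.

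The function $\mathcal E_{n,j}$ is nonnegative and caloric inside $Q_j$. Fix a point $p_*$ later than $Q$. By Harnack's inequality and \eqref{eq:var},
\[
\limsup_n\E\sup_Q\mathcal E_{n,j}\le C\,\EE_{p_*}\Gamma(\Xi_{\varsigma_j})^{1/2},\qquad\Gamma=\min\{2G,(t+T)m\},
\]
with $C$ independent of large $j$. As $j\to\infty$, $\Gamma(\Xi_{\varsigma_j})\to0$ almost surely. For $T=\infty$ this is \eqref{eq:Gzero}. For $T<\infty$ it holds because the nonnegative local martingale $m(\Xi_r)$ has bounded paths. Since $\EE_{p_*}\Gamma(\Xi_{\varsigma_j})\le2G(p_*)$, the square roots are uniformly integrable. Hence
\begin{equation}\label{eq:exit}
\lim_j\limsup_n\E\sup_Q\mathcal E_{n,j}=0 .
\end{equation}

\emph{Step 3: passage to the limit.} Put $\Pi_j\phi(p)=\phi(p)-\EE_p\phi(\Xi_{\tau\wedge\varsigma_j})$. If $g=0$, then with high probability $\tau_n\wedge\varsigma_j=\tau\wedge\varsigma_j=\varsigma_j$. Let $g>0$. If $|\sigma_n-\sigma|\le\epsilon$, then $\tau_n$ and $\tau$ lie between the hitting times of $\{x\le\sigma+\epsilon\}$ and $\{x\le\sigma-\epsilon\}$. Since $\sigma$ is $0.51$-H\"older, these two times, stopped at $\varsigma_j$, differ by at most $\epsilon$ with $\PP_p$-probability tending to one as $\epsilon\to0$, uniformly in $p$. The same estimate shows that $\Pi_j$ is a bounded linear map from $C(Q_j)$ to $C(Q)$.

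As $\bar\zeta_n$ is tight in $C(Q_j)$, \eqref{eq:sandwich} gives
\[
\sup_Q|D_n-\Pi_j\bar\zeta_n|\le\sup_Q\mathcal E_{n,j}+o(1)\quad\text{in probability}.
\]
With \eqref{eq:exit}, this shows that $D_n$ is tight in $C(Q)$. It remains to check that $\Pi_jZ(p)\to Y(p)$ in $L^2$. By the strong Markov property,
\[
\Pi_jZ(t,x)=-\int_{\Omega\cap\{s<t\}}\PP_p\big(x+B_{t-s}>y,\ \tau\wedge\varsigma_j>t-s\big)\sqrt{\rho(s,y)}\,\clw'(ds\,dy).
\]
As $j\to\infty$, the probability increases to
\[
\PP\Big(\max\Big\{y-B_{t-s},\ \max_{r\le t-s}(\sigma(t-r)-B_r)\Big\}<x\Big).
\]
By Skorokhod's formula and time reversal, this equals $\PP(S^{s,y}(t)<x)$. The integrands are dominated by that of $Z$, so the convergence holds in $L^2$.\qed

\subsection{Proof of Proposition \ref{prop:edge}}\label{sec:edge}

Put $\Delta=\sigma_n-\tilde\sigma_n$. We work on a time interval slightly larger than $I_0$. Outside an event of arbitrarily small probability, the following hold for large $n$ and a constant $K$:
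\begin{itemize}
\item both copies satisfy Lemmas \ref{lem:reg} and \ref{lem:low} with $K_n\le K$, for $|x|\le A+1$;
\item $|D_n|\le K$ for $|x|\le A+1$;
\item $\sup|\Delta|\le\epsilon_n$, for a deterministic sequence $\epsilon_n\to0$.
\end{itemize}
The rest of the argument is deterministic, with constants depending on $K$.

\emph{Step 1: the linearized equation.} Fix $s$. For $t>s$ let $h=t-s$, assumed small, and let $\Psi(t,\cdot)=u_n(t,\cdot)-P_hR_n(s,\cdot)$. For two points $x,\tilde x$, differentiating \eqref{eq:dec} gives
\begin{equation}\label{eq:two}
\partial_xv_n(t,x)-\partial_x\tilde v_n(t,\tilde x)=\partial_x\Psi(t,x)-\partial_x\tilde\Psi(t,\tilde x)+\frac{\partial_x\zeta_n(t,x)-\partial_x\tilde\zeta_n(t,\tilde x)}{\sqrt n}-g_n\cli,
\end{equation}
where
\[
\cli=\int_0^h\big[p_r(\lambda+\delta_r)-p_r(\tilde\lambda+\tilde\delta_r)\big]dr,\qquad\lambda=x-\sigma_n(t),\qquad\delta_r=\sigma_n(t)-\sigma_n(t-r),
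\]
and $\tilde\lambda=\tilde x-\tilde\sigma_n(t)$ and $\tilde\delta_r$ are defined from the second copy. The identity also holds for left derivatives. Let $\Delta^*=\sup_{[s,t]}|\Delta|$.

The function $\Psi-\tilde\Psi$ is caloric after time $s$. At time $s$ it equals $f_n-\tilde f_n=O(n^{-1/2})$. On the lines $x=\pm(A+1)$ it differs from $f_n-\tilde f_n$ by at most $Ch\Delta^*$, because $p_r(y)\le C$ for $|y|\ge1$. The maximum principle and the interior gradient estimate give
\begin{equation}\label{eq:Psi}
|\Psi-\tilde\Psi|+\sqrt h\,|\partial_x(\Psi-\tilde\Psi)|\le C(n^{-1/2}+h\Delta^*)\qquad\text{at time }t,\text{ for }|x|\le A+\tfrac12 .
\end{equation}

We compare $\cli$ with $\cli_0=\int_0^h[p_r(\lambda)-p_r(\tilde\lambda)]dr$. Since $\int_0^hp_r(\lambda)dr=\EE|\lambda+B_h|-|\lambda|$,
\begin{equation}\label{eq:I0}
\cli_0=|\tilde\lambda|-|\lambda|+O\big(h^{-1/2}|\lambda-\tilde\lambda|(|\lambda|+|\tilde\lambda|)\big).
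\end{equation}
The range $r<n^{-1.01}$ contributes $O(n^{-0.505})$ to $\cli-\cli_0$. For larger $r$ we have $|\delta_r|,|\tilde\delta_r|\le Kr^{0.51}$. Since $|p_r'|\le C/r$,
\begin{equation}\label{eq:I1}
|\cli-\cli_0|\le Cn^{-0.505}+Ch^{0.51}.
\end{equation}
For a second bound, consider $p_r(\lambda+\delta_r)-p_r(\lambda)$. Change $\delta_r$ to $\tilde\delta_r$, and then $\lambda$ to $\tilde\lambda$. Since $|p_r''|\le Cr^{-3/2}$, the expression changes by at most
\[
\big(|p_r'(\lambda)|+Cr^{-0.99}\big)|\delta_r-\tilde\delta_r|+Cr^{-0.99}|\lambda-\tilde\lambda| .
\]
Here $\delta_r-\tilde\delta_r=\Delta(t)-\Delta(t-r)$ and $\int_0^\infty|p_r'(\lambda)|dr=\one\{\lambda\ne0\}$. The roles of the copies can be exchanged, so
\begin{equation}\label{eq:I2}
|\cli-\cli_0|\le Cn^{-0.505}+Ch^{0.01}|\lambda-\tilde\lambda|+\big(\one\{\lambda\tilde\lambda\ne0\}+Ch^{0.01}\big)\osc_{[s,t]}\Delta .
\end{equation}

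\emph{Step 2: $\sqrt n\,\Delta$ is bounded.} Use \eqref{eq:two} with left derivatives at $x=\tilde x=\sigma_n(t)\wedge\tilde\sigma_n(t)$. The left side is zero. One of $\lambda,\tilde\lambda$ is zero and the other is $-|\Delta(t)|$, so $|\cli_0|\ge c\min(|\Delta(t)|,\sqrt h)$. By \eqref{eq:Psi}, \eqref{eq:I1} and \eqref{eq:I2},
\[
\min(|\Delta(t)|,\sqrt h)\le C(nh)^{-1/2}+C\sqrt h\,\Delta^*+Ch^{0.01}\min(\Delta^*,\sqrt h).
\]
Choose $h_0$ small and $C_1$ large. For $C_1n^{-1/2}\le h\le h_0$, the right side is less than $\sqrt h$, because $\Delta^*\le\epsilon_n$. Therefore
\begin{equation}\label{eq:contract}
|\Delta(t)|\le C(nh)^{-1/2}+\tfrac12\sup_{[t-h,t]}|\Delta| .
\end{equation}
The choice $h=C_1n^{-1/2}$ also gives $|\Delta(t)|<\sqrt h\le Cn^{-1/4}$. So \eqref{eq:contract} holds for all $h\le h_0$. Iterating it with $h=2^{-j}h_0$, $j\ge0$, yields
\[
|\Delta(t)|\le C(nh_0)^{-1/2}\sum_{j\ge0}2^{-j/2}\le Cn^{-1/2}.
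\]

\emph{Step 3: $\sqrt n\,\Delta$ is asymptotically equicontinuous.} Keep the same choice of $x$. Fix $h_1\le h_0$ and $s$, and let $t$ vary in $[s+h_1/2,s+h_1]$. By \eqref{eq:I0}, $\cli_0=-\Delta(t)+o(n^{-1/2})$. So \eqref{eq:two} and \eqref{eq:I2} give
\[
-g_n\sqrt n\,\Delta(t)=\partial_x\big[\sqrt n(\Psi-\tilde\Psi)+\zeta_n-\tilde\zeta_n\big](t,x)+O(h_1^{0.01})+o(1).
\]
By \eqref{eq:Psi} and Step 2, $\sqrt n(\Psi-\tilde\Psi)$ is a bounded caloric function. By interior estimates and Lemmas \ref{lem:reg} and \ref{lem:low}, the first term on the right is asymptotically equicontinuous in $t$, uniformly in $s$. Since $s$ and $h_1$ are arbitrary, the claim follows.

\emph{Step 4: nearby ranks.} Fix a small $h$ and take $s=t-h$. Let $|\lambda|\le\varrho$ and $|\lambda-\tilde\lambda|\le n^{-1/2}$. Then $x-\tilde x=\lambda-\tilde\lambda+\Delta(t)=O(n^{-1/2})$. Write $\mathrm{err}$ for a term that tends to zero, uniformly in $t,\lambda,\tilde\lambda$, when $n\to\infty$, then $\varrho\to0$, and then $h\to0$.

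By \eqref{eq:I0}, \eqref{eq:I2} and Step 3, $\sqrt n\,\cli=\sqrt n(|\tilde\lambda|-|\lambda|)+\mathrm{err}$. The functions $\Psi$ and $\sqrt n(\Psi-\tilde\Psi)$ are bounded and caloric, so their derivatives at time $t$ are bounded in terms of $h$. We can therefore freeze these derivatives, and the noise terms, at $\sigma_n(t)$. Then \eqref{eq:two} becomes
\[
\sqrt n\,\big(\partial_xv_n(t,x)-\partial_x\tilde v_n(t,\tilde x)\big)=c_1+c_2\sqrt n(\lambda-\tilde\lambda)+g\sqrt n(|\lambda|-|\tilde\lambda|)+\mathrm{err},
\]
where $c_1$ and $c_2=\partial_{xx}\Psi(t,\sigma_n(t))$ do not depend on $\lambda,\tilde\lambda$.

The left side vanishes when $\lambda,\tilde\lambda<0$. The choice $\lambda=\tilde\lambda=-n^{-1/2}$ shows that $c_1=\mathrm{err}$. The choice $\lambda=-n^{-1/2}$, $\tilde\lambda=2\lambda$ then shows that $c_2=g+\mathrm{err}$. So for $\lambda\in[0,\varrho]$ and $\tilde\lambda=\lambda+\veps n^{-1/2}$, with $\veps\le1$, the right side is $-2g\veps+\mathrm{err}$. For suitable $h$ and $\varrho$ and large $n$, we conclude that
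\[
N^n(t,x)<\tilde N^n\big(t,\,x-\Delta(t)+\veps n^{-1/2}\big)\qquad\text{whenever }0\le x-\sigma_n(t)\le\varrho .
\]
By Theorem \ref{thm:general}(i), for small $z_0$ this applies with high probability to $x=X_{(k)}(t)$, for all $k\le z_0n$ and $t\in I_0$. It gives $\tilde X_{(k)}(t)\le X_{(k)}(t)-\Delta(t)+\veps n^{-1/2}$. That is, $\eta_n(t,z)\ge\eta_n(t,0)-\veps$ for $z\le z_0$. Exchanging the copies gives the opposite bound.\qed

\section{Proof of Long Time Asymptotics}\label{sec:long}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $a,n,L$ for $a_t,n_t,L_t$. Put $\Lambda=L^2/t\sim F(L)\to\infty$ and
\[
\clg(t,y)=\frac12\sum_i\E(y-x_i-W_i(t))_+^2 .
\]
Define $y$ by $a^2\clg(t,y)=n$. The particles $a(X_i(t+s/a^2)-y)$ form an Atlas model with
\[
T_n=a^2t=b^2\Lambda\to\infty,\qquad g_n=\frac\gamma{an}\to\frac\theta2,\qquad G_n(s,x)=\frac{\clg(t+s/a^2,\,y+x/a)}{\clg(t,y)} .
\]

\emph{Step 1: (H) holds with $G(s,x)=e^{x+s/2}$.} Let $\phi_t(z)=\Lambda^{-1}\log(\clg(0,Lz)/L^3)$. For $\epsilon\in(0,1)$ and large $x$,
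\[
\tfrac12(\epsilon x)^2N(0,(1-\epsilon)x)\le\clg(0,x)\le Cx^2N(0,x).
\]
So $\phi_t(z)\to z^\alpha$ locally uniformly on $(0,\infty)$. Moreover $\phi_t$ is nondecreasing, and it eventually equals $-\infty$ at each $z<0$. By Potter's bound \cite[Theorem 1.5.6]{BGT}, it is at most $C(1+z_+^{\alpha'})$ for some $\alpha'<2$. Now
\[
\clg(t,Lw)=L^3\sqrt{\Lambda/2\pi}\int\exp\big(\Lambda[\phi_t(z)-(z-w)^2/2]\big)\,dz .
\]
With the convention $0^0=1$, Laplace's method gives, locally uniformly in $w$,
\[
\Lambda^{-1}\log\big(\clg(t,Lw)/L^3\big)\to\mathcal S(w):=\max_{z\ge0}\big[z^\alpha-(z-w)^2/2\big].
\]
At $w=y/L$ the left side is $\Lambda^{-1}(\log(n/L)-2\log(b\Lambda))$, which tends to $\kappa$.

If $\alpha>0$, then $\mathcal S$ is an increasing bijection of $\RR$. If $\alpha=0$, then $\mathcal S(w)=1-(w\wedge0)^2/2$. In both cases $y/L$ converges to the unique $w_*$ with $\mathcal S(w_*)=\kappa$.

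We next identify the maximizer at $w_*$. For $\alpha>0$ it is not $0$. Indeed, the value there is $-w_*^2/2$, which is less than $\kappa$ unless $w_*=0=\kappa$, and this is excluded by $\mathcal S(0)>0$. So a maximizer satisfies $z-w_*=\alpha z^{\alpha-1}$, and hence equals $z_*$. For $\alpha=0$ the maximizer is $z_*:=0$. In both cases it is unique, and $z_*-w_*=b$.

Let $\pi_t$ be the probability measure proportional to the integrand above at $w=y/L$, and let $\ell(z)=(z-y/L)/b$. Under $\pi_t$, $\ell\to1$ in probability. By the growth bound on $\phi_t$, $\int e^{C\ell^2}d\pi_t$ stays bounded for every $C$. Computing the ratio of the heat kernels gives
\[
G_n(s,x)=\sqrt{\frac{T_n}{T_n+s}}\int\exp\Big(\frac{T_n(\ell^2s+2\ell x)-x^2}{2(T_n+s)}\Big)\,d\pi_t\ \longrightarrow\ e^{x+s/2}.
\]
This proves (H). Since $m_n(0,x)\to e^x$, we have $a(y_t-y)\to0$. So (H) holds with the same $G$ when $y$ is replaced by $y_t$, as we do from now on.

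\emph{Step 2: identification of the limit.} Let $\theta>0$. The expected time spent above zero by a Brownian motion with drift $-1/2$ started at $d$ is $2e^d$ for $d\le0$, and $2d+2$ for $d\ge0$. It follows that \eqref{eq:hydro} is solved by
\[
\sigma(s)=\log\theta-s/2,\qquad v(s,x)=\theta(e^d-1-d)\quad\text{for }d=x-\sigma(s)\ge0 .
\]
For $\theta=0$ the solution is $v=u$. In both cases $\partial_xv=e^{x+s/2}-\theta$ and $\rho=e^{x+s/2}$ on $\Omega$. So, for the reflected motion $S$ in \eqref{eq:xi}, the process $\partial_xv(s,S(s))$ has transition density $k$. Thus \eqref{eq:xi} says that $\xi=\xi_\theta$, and Theorem \ref{thm:general}(ii) gives both limits.

\emph{Step 3: explicit centering.} Fix $(s,x)$ and put $t'=t+s/a^2$, $y'=y+x/a$. With $B$ an independent Brownian motion,
\[
\E R_n(s,x)=\frac{a\gamma}n\int_0^{t'}\Pb\big(X_{(0)}(t'-r)\le y'+B_r\big)\,dr .
\]
By Theorem \ref{thm:general}(iii), it suffices to bound the integral by $Ca^{-2}\log n$. If $\kappa>0$ this is immediate, since $a^2t'\le C\Lambda\le C\log n$.

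If $\kappa=0$, then $z_*=\alpha b/2$, so that
\begin{equation}\label{eq:loc}
y\sim-(1-\alpha/2)\,at .
\end{equation}
Hence $d_i:=x_i-y'\ge cat'$ for all $i$, with $c>0$. For $0<r<t'$,
\[
\frac{(d_i-car/4)^2}{t'-r}\ge\frac{d_i^2}{t'}\cdot\frac{(1-r/4t')^2}{1-r/t'}\ge\frac{d_i^2}{t'}+\frac{c^2a^2r}2 .
\]
Since $e^{w^2/2}\Phi(-w)$ decreases in $w$, we get
\[
\bar N(t'-r,y'+car/4)\le e^{-c^2a^2r/4}\bar N(t',y')\le Cne^{-c^2a^2r/4}.
\]
The integrand is therefore at most $\Phi(-ca\sqrt r/4)+\min(1,Cne^{-c^2a^2r/4})$. The required bound follows.
\end{proof}

\begin{proof}[Proofs of Corollaries \ref{cor:exp} and \ref{cor:low}]
For Corollary \ref{cor:exp}, take $\alpha=1$ and $L_t=at$. Then $b=1$ and $a_t=a$ for every $\kappa$, and $\theta=0$. Apply Theorem \ref{thm:main}, with explicit centering, along sequences on which $t^{-1}\log n_t$ converges.

For Corollary \ref{cor:low}, note that $a_t\sim bF(L_t)/L_t\to0$. Take $n_t=2\gamma/a_t$. Then $n_t/L_t=2\gamma/(b\Lambda)$, so $\kappa=0$ and $\theta=1$. The location of the median follows from \eqref{eq:loc} and Theorem \ref{thm:general}(i). The covariance follows from $k_r(0,0)=2p_r(r/2)-\Phi(-\sqrt r/2)$, the density at the boundary of a reflected Brownian motion with drift $1/2$ started there.
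\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Start from the points $\sqrt i$, $i\ge0$, together with any finite number of further points. By Corollary \ref{cor:low}, $(X_{(0)}(t)-\mu_t)/s_t$ converges in law to $\mathcal N$, where $\mu_t\sim-\sqrt{t\log t}$ and $s_t\asymp(t/\log t)^{1/4}$.

Given a large $t$, put $a=t^{-1/8}$ and $c=t^{1/8}(\log t)^2=o(s_t)$. Form a new system $X'$ by adding $M=\lceil e^{a^2t/2}\rceil$ particles at $\mu_t+at$. By uniqueness in law, the two systems can be coupled so that the original particles agree until the first time $\tau$ at which an added particle is lowest. The following events have probability tending to one as $t\to\infty$.

(a) The added particles stay above the line $s\mapsto\mu_t+a(t-s)/2-c$. Indeed, each of them reaches it with probability at most $e^{-a^2t/2-ac}$.

(b) $X'_{(0)}(t)\le\mu_t+c+1$. Indeed, without drift, the number of added particles below $\mu_t+c$ at time $t$ is binomial with mean $M\Phi_t(c-at)\ge t^2$. The total displacement due to the drift is only $\gamma t$.

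(c) In both systems, every original particle with $x_i\le t$ satisfies $W_i(t)-W_i(s)\ge-a(t-s)/2-c$ for all $s\le t$. There are $O(t^2)$ such particles, and each fails with probability at most $e^{-ac}$. The other original particles stay positive up to time $t$.

Assume (a)--(c). If $\tau>t$, then $X'_{(0)}(t)=X_{(0)}(t)$. If $\tau\le t$, then all particles are above the line at time $\tau$, so $X_{(0)}(t)$ and $X'_{(0)}(t)$ are both at least $\mu_t-2c$. In either case (b) gives
\[
X'_{(0)}(t)=\min(X_{(0)}(t),\mu_t)+O(c).
\]
So the law of $(X'_{(0)}(t)-\mu_t)/s_t$ tends to that of $\min(\mathcal N,0)$.

Now add such clusters one after another, at rapidly increasing times $t_j$. Choose $t_j$ so large that the law above is within $1/j$ of its limit in the L\'evy metric. Require also that, with probability at least $1-2^{-j}$, no particle of the $j$th cluster goes below $W_0(s)+\gamma s$ at a time $s\le t_{j-1}$, even without drift. This is possible because $\log M\sim t^{3/4}/2$, while the cluster is at distance of order $t^{7/8}$. The clusters after the $j$th then change the law of the lowest particle at time $t_j$ by at most $2^{-j}$ in total variation. Finally, a cluster at position $x$ has $\exp((\frac12+o(1))x^{6/7})$ particles, so the resulting configuration satisfies the stated growth bounds.
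\end{proof}

\end{document}
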